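\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Eigenvalue expansions on thin analytic domains]
{Divergence and exponential accuracy of the expansions of Dirichlet
eigenvalues on thin domains in $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asymptotic series for the Dirichlet eigenvalues of a domain in
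$\R^d$ compressed by a factor $\e$ in one direction. Borisov and Freitas
conjectured that these series converge to the eigenvalues when the boundary is
analytic. We disprove this in every dimension. We determine the optimal Gevrey
class of the series for each order of the maximum of the width, and show that
suitable partial sums are accurate to $\Odr(e^{-c/\e})$, whatever the
multiplicities. Divergence is generic, and for convex analytic planar domains
and bodies of revolution no eigenvalue is ever the sum of its series. For every
ellipsoid we find the order of growth of the coefficients for the first
eigenvalue.
\end{abstract}

\section{Introduction}

In 1973 Troesch and Troesch~\cite{TT} used Mathieu functions to obtain the
first three terms in the expansion
\begin{equation}\label{ellipse}
\lambda_1(\e)\sim\frac{\pi^2}{4\e^2}+\frac{\pi}{2\e}+\frac34
+\Big(\frac{11}{8\pi}+\frac{\pi}{12}\Big)\e+\cdots,\qquad \e\to+0,
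\end{equation}
of the first Dirichlet eigenvalue of the ellipse with semi-axes $1$ and $\e$.
The fourth term is due to Borisov and Freitas~\cite{BF1}. Jones~\cite{Jo}
identified four more from numerical data, and asked about convergence. The ten
coefficients he tabulated are positive and decreasing.

Expansions of this kind exist for general domains compressed in one direction,
and depend only on the boundary near the point of maximal width. In the plane,
two terms were found by Friedlander and Solomyak~\cite{FS} and complete
expansions in~\cite{BF1}; see also~\cite{Fa}. In~\cite{BF2} Borisov and Freitas
obtained complete expansions in all dimensions. Their theorem gives no control
of the coefficients or remainders as the order grows, and leaves room for a tail
smaller than all powers of $\e$. They conjectured in \cite[Sec.~1]{BF2} that for
an analytic boundary the expansions are the actual series developments of the
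eigenvalues.

We show that the conjecture is false, and prove what holds in its place. Suppose
that the width has a maximum of order $2k$, so that the series is in powers of
$\e^{1/(k+1)}$. For analytic boundaries the $j$th coefficient is at most
$C^j(j!)^{1/(k+1)}$, and about $1/\e$ terms give the eigenvalue with an error
$\Odr(e^{-c/\e})$. The growth rate is attained by almost all domains, in a sense
specified below. For an ellipsoid with semi-axes $a_1,\dots,a_{d-1},\e a_d$ we
obtain $\e^2\lambda_1(\e)\sim\sum_j e_j\e^j$, where
\begin{equation}\label{growth}
-e_j\asymp\Gamma(j+m-1)\Big(\frac{a_d}{2\pi a}\Big)^j,\qquad j\to\infty.
\end{equation}
Here $a$ is the least of $a_1,\dots,a_{d-1}$, $m$ is the number of times it
occurs among them, and $\asymp$ means that the ratio lies between two positive
constants. Thus \eqref{ellipse} diverges, and its coefficients are eventually
negative. One might still hope that the conjecture holds for some exceptional
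domains. We rule this out for all convex planar domains and all convex bodies of
revolution with analytic boundary, and for many non-convex ones.

The problem resembles that of a semiclassical potential well, for which complete
expansions are given in \cite{Si2,HS} and, for degenerate wells, in~\cite{MR}.
Exponentially accurate expansions at non-degenerate analytic wells are known
from Helffer and Sj\"ostrand~\cite{HS} and Toloza~\cite{To}, and in a
Born--Oppenheimer setting from Hagedorn and Toloza~\cite{HT}. We follow their
strategy of estimating the coefficients and truncating near the least term. The
derivation of \eqref{growth} uses a dispersion relation, an idea of
Simon~\cite{Si1} and Bender and Wu~\cite{BW}, and computes an imaginary part
from a flux, as in \cite{BW,HaS}. To exclude exceptional domains we continue the
eigenvalue to imaginary $\e$, where the equation becomes hyperbolic. There we
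use John's boundary map~\cite{J}, its smooth linearization as employed by Colin
de Verdi\`ere and Li~\cite{CL}, and the classical polynomial eigenfunctions of
the Poincar\'e operator, for which see \cite{CL,CV}.

The results are stated in Section~\ref{stat} and proved in
Sections~\ref{s1}--\ref{s3}, except for \eqref{growth}, which is derived in the
last section.

\section{Statement of results}\label{stat}

We use the setting of~\cite{BF2}. Let $d\geqslant2$, $x=(x',x_d)$, and let
$\omega\subset\R^{d-1}$ be a bounded domain with $C^1$ boundary. Given
$h_\pm\in C(\overline\omega)$ with $H:=h_++h_-\geqslant0$, put
\[
\Om_\e:=\{x:\ x'\in\omega,\ -\e h_-(x')<x_d<\e h_+(x')\}.
\]
We suppose that $H$ attains its maximum $H_0$ over $\overline\omega$ at one
point only, that this point is $0\in\omega$, and that $h_\pm$ are real analytic
near it. We also suppose that
\[
H(x')=H_0+H_{2k}(x')+\Odr(|x'|^{2k+1}),
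\]
where $H_{2k}$ is a homogeneous polynomial of degree $2k$, negative for
$x'\ne0$. Set
\[
\sigma:=\frac1{k+1},\qquad \eta:=\e^\sigma,\qquad
G_n:=-\Delta_\xi-\frac{2\pi^2n^2}{H_0^3}H_{2k}(\xi)\quad\text{in }L_2(\R^{d-1}).
\]
Let $0<\Lambda_{n,1}<\Lambda_{n,2}\leqslant\cdots$ be the eigenvalues of $G_n$,
and $\lambda_1(\e)\leqslant\lambda_2(\e)\leqslant\cdots$ those of the Dirichlet
Laplacian in $\Om_\e$. By \cite[Ths.~1 and~2]{BF2}, for each fixed $l$,
\begin{equation}\label{twoterm}
\e^2\lambda_l(\e)=\pi^2H_0^{-2}+\eta^{2k}\big(\Lambda_{1,l}+o(1)\big).
\end{equation}

Our first result sharpens \cite[Th.~1]{BF2} for analytic data.

\begin{theorem}\label{th1}
Let $n\geqslant1$ and let $\Lambda=\Lambda_{n,l}=\dots=\Lambda_{n,l+N-1}$ be an
eigenvalue of $G_n$ of multiplicity $N$. There are constants $C,\gamma,c>0$ and
real numbers $c_j^{(m)}$, $j\geqslant2k$, $m=1,\dots,N$, with
\begin{equation}\label{coef}
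c_{2k}^{(m)}=\Lambda,\qquad |c_j^{(m)}|\leqslant C^j(j!)^{\sigma},
\end{equation}
such that the following holds. For all sufficiently small $\e$ there are $N$
Dirichlet eigenvalues $\lambda^{(m)}(\e)$ of $\Om_\e$, counted with
multiplicity, satisfying
\begin{equation}\label{rem}
\Big|\e^2\lambda^{(m)}(\e)-\frac{\pi^2n^2}{H_0^2}
-\sum_{j=2k}^{s-1}c_j^{(m)}\eta^j\Big|\leqslant C^s(s!)^\sigma\eta^s
\quad\text{for all }s\geqslant2k.
\end{equation}
For $s=\lfloor\gamma/\e\rfloor$ the left-hand side is $\Odr(e^{-c/\e})$. If
$n=1$, these eigenvalues are $\lambda_l(\e),\dots,\lambda_{l+N-1}(\e)$.
\end{theorem}

\begin{rmk}
The construction in \cite{BF2} is carried out for two particular ways in which a
multiple eigenvalue may split. Our proof needs no assumption on the splitting.
\end{rmk}

The exponent $\sigma$ is optimal for every $k$ and $d$. Fix $L$ with
$|x'|\leqslant L/2$ on $\omega$, and replace $h_\pm$ by $gh_\pm$, where
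\begin{equation}\label{pert}
g(x'):=1+\sum_{j>k}\gamma_j\Big(\frac{|x'|}{L}\Big)^{2j},\qquad
|\gamma_j|\leqslant\gamma_0.
\end{equation}
Since $H\leqslant H_0-c|x'|^{2k}$ on $\omega$, for small $\gamma_0>0$ this
preserves our assumptions, as well as $H_0$ and $H_{2k}$. It also preserves
analyticity of the whole boundary, if this holds initially.

\begin{theorem}\label{th2}
For almost every sequence $(\gamma_j)$, with respect to the product of the
uniform probability measures on $[-\gamma_0,\gamma_0]$, the coefficients in the
expansion of $\e^2\lambda_1(\e)$ satisfy
$|c_{2j}|\geqslant c^j((2j)!)^\sigma$ for some $c>0$ and all large $j$.
\end{theorem}

The next result admits no exceptional domains, and applies to all eigenvalues.

\begin{theorem}\label{th3}
Let $D\subset\R^2$ be bounded by an analytic Jordan curve whose tangent is
vertical at exactly two points. Suppose that either $d=2$ and $\Om_1=D$, or
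$d\geqslant3$, $D$ is symmetric about the vertical axis, and
$\Om_1=\{x:(|x'|,x_d)\in D\}$. Let
\[
f(\eta)=c_0+\Lambda\eta^{2k}+\sum_{j>2k}c_j\eta^j,\qquad c_0\in\R,\quad\Lambda>0,
\]
be any convergent power series. Then, for some $\e_0>0$, the set of those $\e$
for which $\e^{-2}f(\eta)$ is a Dirichlet eigenvalue of $\Om_\e$ has no
accumulation point in $(0,\e_0)$. In particular, none of the eigenvalues in
Theorem~\ref{th1} equals the sum of its series on any interval of small $\e$.
\end{theorem}

The condition on the tangents holds for every convex $D$ with analytic boundary.

\begin{theorem}\label{th4}
For every ellipsoid $\Om_1=\{x:\sum_{i=1}^dx_i^2/a_i^2<1\}$, $d\geqslant2$, the
expansion of $\e^2\lambda_1(\e)$ has the form $\sum_je_j\e^j$ and satisfies
\eqref{growth}.
\end{theorem}

\begin{rmk}
We do not prove that the conjecture fails for \emph{every} domain with analytic
boundary. Outside the classes in Theorems~\ref{th3} and~\ref{th4} we have only
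the generic statement of Theorem~\ref{th2}.
\end{rmk}

\section{Proof of Theorem~\ref{th1}}\label{s1}

We first construct formal series with bounds on their coefficients, and then
justify them. Write $G:=G_n=-\Delta_\xi+V$. Constants $C$ may change from line
to line, but do not depend on $\e$ or on the parameters $j,w,p,q,r,s,R$ below.

As in \cite{BF2}, introduce $\xi:=x'/\eta$ and
$z:=(x_d+\e h_-)/(\e H)\in(0,1)$, and write functions near $x'=0$ as
$H^{-1/2}v(\xi,z)$. Up to a constant factor this substitution is unitary. It
transforms $-\e^2\Delta-\pi^2n^2H_0^{-2}$ into $H^{-2}T+\eta^{2k}S$, where
\begin{gather*}
T:=-\p_z^2-\pi^2n^2,\qquad
Z_i:=H^{-1}\big((\p_ih_--z\p_iH)\p_z-\tfrac12\p_iH\big),\\
S:=-\sum_{i=1}^{d-1}(\p_{\xi_i}+\eta Z_i)^2
+\pi^2n^2\eta^{-2k}(H^{-2}-H_0^{-2}).
\end{gather*}
All coefficients are evaluated at $x'=\eta\xi$. Taylor expansion gives
$S=\sum_{j\geqslant0}\eta^jS_j$ with $S_0=G$. Let $\mathcal X$ be the space of
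Schwartz functions of $\xi$ with values in $W_2^2(0,1)$ which vanish at $z=0,1$.
The coefficients of the formal series $\mathcal L:=\eta^{-2k}H^{-2}T+S$ are
symmetric on $\mathcal X$.

By a \emph{word} we mean a product, possibly empty, of the operators $\xi_i$ and
$\p_{\xi_i}$. Its \emph{weight} is computed by counting $1$ for each $\xi_i$ and
$k$ for each $\p_{\xi_i}$. Let $\Nn_w(u)$ be the maximum of $\|\ww u\|_{L_2}$
over all words $\ww$ of weight at most $w$. For $R\geqslant1$ put
\[
|u|_p:=\max_{0\leqslant w\leqslant p}R^{-w}\Nn_w(u),\qquad
\|u\|_p:=\max_{0\leqslant w\leqslant p}R^{-w}\Nn_{w+2k}(u).
\]
It is immediate that
\begin{equation}\label{words}
\begin{aligned}
|\ww u|_p&\leqslant R^j\|u\|_{p+j}&&\text{if $\ww$ has weight at most $j+2k$},\\
\|\ww u\|_p&\leqslant R^j\|u\|_{p+j}&&\text{if $\ww$ has weight at most $j$}.
\end{aligned}
\end{equation}

\begin{lemma}\label{res}
There is $K\geqslant1$ such that, whenever $R^{k+1}\geqslant K(p+1)$, all
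Schwartz functions $u$ on $\R^{d-1}$ satisfy
\[
\|u\|_p\leqslant C\big(|(G-\Lambda)u|_p+\|u\|_{L_2}\big).
\]
\end{lemma}

\begin{proof}
In $L_2$ we have
$\|Gu\|^2=\|\Delta u\|^2+\|Vu\|^2+2\|V^{1/2}\nabla u\|^2-(u\Delta V,u)$. Since
$V\asymp|\xi|^{2k}$ and $|\Delta V|\leqslant V^2/2+C$, this gives
\begin{equation}\label{base}
\Nn_{2k}(u)\leqslant C\big(\|(G-\Lambda)u\|+\|u\|\big).
\end{equation}
A word of weight $w+2k$ contains letters of total weight exactly $2k$. Move
these to the left, and call $\ww$ the word of weight $w$ formed by the others.
The commutators that arise are at most $C(w+1)$ words of weight $w+k-1$.
Likewise, $[G,\ww]$ is a combination of words of weight $w+k-1$, the moduli of
whose coefficients add up to at most $Cw$. Applying \eqref{base} to $\ww u$, we
obtain
\[
\Nn_{w+2k}(u)\leqslant C_0\big(\Nn_w((G-\Lambda)u)+(w+1)\Nn_{w+k-1}(u)\big).
\]
For $w\leqslant k$ the last term is controlled by \eqref{base}. For
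$k<w\leqslant p$,
\[
R^{-w}(w+1)\Nn_{w+k-1}(u)\leqslant(p+1)R^{-k-1}\|u\|_p\leqslant K^{-1}\|u\|_p,
\]
and this can be absorbed if $K\geqslant2C_0$.
\end{proof}

\begin{lemma}\label{formal}
There are $N$ pairs of real formal series $v=\sum_j\eta^jv_j$,
$E=\sum_j\eta^jE_j$, with $v_j\in\mathcal X$ and $E_0=\Lambda$, such that
$\mathcal Lv=Ev$, the $N$ leading terms $v_0$ are orthonormal, and
\begin{equation}\label{gev}
\Nn_w(\p_z^2v_j)\leqslant C^{j+w+1}(j!\,w!)^\sigma,\qquad
|E_j|\leqslant C^{j+1}(j!)^\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection in $L_2(0,1)$ onto $\sin\pi nz$, and
$P^\perp:=I-P$. Let $U_0$ be the row of the $N$ functions
$\sqrt2\,\Psi_m(\xi)\sin\pi nz$, where the $\Psi_m$ form a real orthonormal
basis of $\ker(G-\Lambda)$. We look for a row $U=\sum_j\eta^jU_j$ and an
$N\times N$ matrix $M=\Lambda+\sum_{j\geqslant1}\eta^jM_j$ with
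$\mathcal LU=UM$. Put
\[
\Theta:=P+\eta^{2k}H^2P^\perp=\sum_j\eta^j\Theta_j,\qquad
T+\Theta(S-\Lambda)=\sum_j\eta^jL_j,
\]
so that $L_0=T+(G-\Lambda)P$. Multiplying $\mathcal LU=UM$ by $\Theta$, we get
the equivalent equations
\begin{equation}\label{rec}
L_0U_j-U_0M_j=F_j:=-\sum_{i=1}^jL_iU_{j-i}
+\sum_{\substack{a+b+c=j\\1\leqslant c<j}}\Theta_aU_bM_c,\qquad j\geqslant1.
\end{equation}
We take $M_j:=-U_0^*F_j$ and $P^\perp U_j:=T^{-1}P^\perp F_j$. The part $PU_j$
is obtained by inverting $G-\Lambda$ on the orthogonal complement of its kernel.
The kernel consists of Schwartz functions, and this inverse preserves the
Schwartz space \cite[Lemma~3.3]{BF2}. Hence the entries of $U_j$ lie in
$\mathcal X$.

Fix $q$, let $R:=(K(q+1))^\sigma$, and write
$[f]_p:=|Pf|_p+\|P^\perp f\|_p$. For $p\leqslant q$, Lemma~\ref{res} gives
\begin{equation}\label{solve}
\|\p_z^2U_0\|_p\leqslant C,\qquad
\|\p_z^2U_j\|_p+|M_j|\leqslant C[F_j]_p.
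\end{equation}
By analyticity, $S_j$ is a sum of words of weight at most $j+2k$ multiplied by
operators in $z$, whose norms from $W_2^2(0,1)$ to $L_2(0,1)$ add up to at most
$C^{j+1}$. For $j\geqslant1$ the same is true of $PL_j=PS_j$. It is also true of
$P^\perp L_j$ and $\Theta_j$ with weight at most $j$, because of the factor
$\eta^{2k}$ in $\Theta$. So \eqref{words} yields
\[
[L_jv]_p+[\Theta_jv]_p\leqslant C^{j+1}R^j\|\p_z^2v\|_{p+j},
\]
and the bound for $\Theta_j$ also holds when $j=0$. Set
$A_j:=R^{-j}(\|\p_z^2U_j\|_{q-j}+|M_j|)$ for $0\leqslant j\leqslant q$, with
$M_0:=0$. By \eqref{rec} and \eqref{solve}, $A_0\leqslant C$ and
\[
A_j\leqslant\sum_{i=1}^jC^{i+1}A_{j-i}
+\sum_{\substack{a+b+c=j\\1\leqslant c<j}}C^{a+1}A_bA_c.
\]
Thus $\sum_{j\geqslant1}A_jt^j$ is majorized by the solution of
\[
A=\frac{C^2t}{1-Ct}(C+A)(1+A)+CA^2,\qquad A(0)=0.
\]
This solution is analytic at $0$ and independent of $q$, so
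$A_j\leqslant C^{j+1}$. Choosing $q=j+w$, we see that $U_j$ and $M_j$ obey
bounds of the form \eqref{gev}.

Let $\mathcal G$ be the ring of real series $\sum b_j\eta^j$ with
$|b_j|\leqslant C^{j+1}(j!)^\sigma$ for some $C$. It is closed under division by
$\eta$ of series with $b_0=0$. It is also closed under substitution of such
series into convergent power series in several variables. Indeed,
$\sum|b_j|\varrho^j(j!)^{-\sigma}$ is a submultiplicative norm, and it tends to
$0$ with $\varrho$ when $b_0=0$. The Gram matrix $\Gamma:=U^*U=I+\Odr(\eta)$ has
entries in $\mathcal G$, and $\Gamma M=U^*\mathcal LU$ is symmetric. Hence
$\Gamma^{1/2}M\Gamma^{-1/2}$ is a symmetric matrix over $\mathcal G$.

Every symmetric matrix $B$ over $\mathcal G$ is diagonalized by an orthogonal
matrix $O$ over $\mathcal G$. This follows by Rellich's induction on the size.
If $B$ is not scalar, subtract a scalar to make it traceless, and divide by a
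power of $\eta$ so that its constant term $B_0$ is non-zero. Then $B_0$ has at
least two distinct eigenvalues. Symmetric matrices near $B_0$ are reduced to the
corresponding block form by an orthogonal matrix depending analytically on them,
constructed from the Riesz projections. Substituting $B$ gives smaller symmetric
blocks over $\mathcal G$, and the induction proceeds.

We take for the series $v$ the entries of $U\Gamma^{-1/2}O$, and for $E$ the
corresponding diagonal entries. Multiplication by elements of $\mathcal G$
preserves the bounds \eqref{gev}.
\end{proof}

We turn to the justification. Let $s:=\lfloor\gamma/\e\rfloor$, so that
$s^\sigma\eta\leqslant\gamma^\sigma$. The constants $C$ in this paragraph are
independent of small $\gamma$. For each pair in Lemma~\ref{formal}, let
$v^{[s]}$ and $E^{[s]}$ be the sums of the terms with $j<s$, and put
\[
B:=H^{-2}T+\eta^{2k}(S-E^{[s]})=\sum_i\eta^iB_i.
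\]
Fix a small $\delta>0$. Apart from $\eta^{2k}E^{[s]}$, the operator $B$ is a
finite sum of terms $\eta^\ell a(\eta\xi)\p_\xi^\beta$ times operators in $z$,
with $a$ analytic, $|\beta|\leqslant2$ and $\ell\geqslant k|\beta|$. The bounds
\eqref{gev} for the terms of $E^{[s]}$ decrease geometrically if $\gamma$ is
small. Taylor's formula therefore gives, for $1\leqslant r\leqslant s$,
\begin{align*}
\Big\|\Big(B-\sum_{i<r}\eta^iB_i\Big)v_j\Big\|_{L_2(|\eta\xi|<\delta)}
&\leqslant C^r\eta^r\big(\Nn_{r+2k}(\p_z^2v_j)+(r!)^\sigma\Nn_0(v_j)\big)\\
&\leqslant C^{r+j}\eta^r(r!\,j!)^\sigma.
\end{align*}
Take $r=s-j$, multiply by $\eta^j$ and sum over $j<s$. The terms of total order
less than $s$ cancel, and so
\[
\|Bv^{[s]}\|_{L_2(|\eta\xi|<\delta)}\leqslant(Cs^\sigma\eta)^s
\leqslant(C\gamma^\sigma)^s.
\]
On $|\eta\xi|\geqslant\delta/2$ we have
$1\leqslant(2\eta|\xi|/\delta)^{s-j}$, so the same bound holds there for
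$v^{[s]}$ and its first derivatives. Also $v^{[s]}=v_0+\Odr(\eta)$ in $L_2$.

Now fix $\gamma$ with $C\gamma^\sigma\leqslant e^{-1}$. Multiply by a cut-off
function equal to $1$ for $|x'|\leqslant\delta/2$ and supported in
$|x'|<\delta$, and return to the variables $x$. We obtain normalized functions
$\psi_1,\dots,\psi_N$ in the domain of the Dirichlet Laplacian, whose Gram
matrix tends to the identity, and for which
\[
\|(-\e^2\Delta-\mu_m)\psi_m\|\leqslant\varrho:=Ce^{-s},\qquad
\mu_m:=\pi^2n^2H_0^{-2}+\eta^{2k}E^{[s]},
\]
with $E$ taken from the $m$th pair. For $\mathcal I\subset\{1,\dots,N\}$,
consider the spectral projection of $-\e^2\Delta$ onto
$\bigcup_{m\in\mathcal I}[\mu_m-4N\varrho,\mu_m+4N\varrho]$. It moves each
$\psi_m$, $m\in\mathcal I$, by at most $1/(4N)$, so its rank is at least
$|\mathcal I|$. By Hall's marriage theorem there are $N$ eigenvalues, with
distinct indices, such that
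\begin{equation}\label{exp}
|\e^2\lambda^{(m)}(\e)-\mu_m|\leqslant Ce^{-\gamma/\e}.
\end{equation}

Put $c^{(m)}_{j+2k}:=E_j$, which gives \eqref{coef}. Now let $s\geqslant2k$ be
arbitrary. The inequality $e^y\geqslant y^s/s!$ shows that
$e^{-\gamma/\e}\leqslant C^s(s!)^\sigma\eta^s$. It remains to estimate the terms
by which the sum in \eqref{rem} differs from that in $\mu_m$. If
$s\leqslant\lfloor\gamma/\e\rfloor+2k$, their bounds \eqref{coef} decrease
geometrically from $j=s$. Otherwise $s^\sigma\eta\geqslant\gamma^\sigma$, and
they add up to at most $s(Cs^\sigma\eta)^s$. This proves \eqref{rem}, and the
exponential estimate follows in the same way from \eqref{exp}. The statement for
$n=1$ follows from \eqref{twoterm}, after ordering the $N$ series
lexicographically. The proof is complete.

\section{Proof of Theorem~\ref{th2}}\label{s2}

Here $n=N=1$, and $c_{2j}=M_{2j-2k}$ in the notation of \eqref{rec}. Let
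$\Psi>0$ be the normalized ground state of $G_1$. The parameter $\gamma_j$ first
enters $S$ at order $\eta^{2j-2k}$, and at that order only through the term
containing $H^{-2}-H_0^{-2}$. It enters $\Theta$ at a higher order. Hence
\[
c_{2j}=-b_j\gamma_j+f_j(\gamma_{k+1},\dots,\gamma_{j-1}),\qquad
b_j:=\frac{2\pi^2}{H_0^2L^{2j}}\int_{\R^{d-1}}|\xi|^{2j}\Psi^2\di\xi,
\]
for some polynomials $f_j$. For large $A$ the function
$\phi:=e^{-A|\xi|^{k+1}}$ satisfies $G_1\phi\leqslant0$ in $|\xi|>1$, whereas
$G_1\Psi>0$. The maximum principle gives $\Psi\geqslant c\phi$ there.
Integrating over $j^\sigma<|\xi|<2j^\sigma$, we find that
$b_j\geqslant c^j((2j)!)^\sigma$ for some $c>0$.

By Fubini's theorem, the probability that $|c_{2j}|\leqslant j^{-2}b_j$ is at
most $j^{-2}/\gamma_0$. The Borel--Cantelli lemma completes the proof.

\section{Proof of Theorem~\ref{th3}}\label{s3}

For $d\geqslant3$ we first reduce to axially symmetric eigenfunctions. Separating
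the angular variables, we may take eigenfunctions of the form
$Y_l(x')u(|x'|,x_d)$, with $Y_l$ a homogeneous harmonic polynomial of degree
$l$. Then $u$ is an axially symmetric eigenfunction of the body with the same
profile in dimension $d+2l$. For $\e$ in a compact interval, only finitely many
$l$ can produce the eigenvalue $\e^{-2}f(\eta)$. It is thus enough to treat
axially symmetric functions in every dimension $d\geqslant3$, and we restrict to
these from now on. No symmetry is imposed when $d=2$.

Put $t=\e^2$ and $\mu(t):=f(t^{\sigma/2})$. This function is holomorphic in a
small disk $|t|<\e_0^2$ slit along the negative axis. On that set the
sesquilinear forms associated with
\begin{equation}\label{pencil}
\int_{\Om_1}\big(|\p_du|^2+t|\nabla_{x'}u|^2-\mu(t)|u|^2\big)\di x,
\end{equation}
on functions of $W_2^1(\Om_1)$ vanishing on the boundary, define a holomorphic
family of Fredholm operators of index zero. Suppose that the theorem is false.
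By the analytic Fredholm theorem, \eqref{pencil} then has a non-trivial kernel
for \emph{every} $t$ in the slit disk. For small $s>0$,
\begin{equation}\label{imag}
\im\mu(-s^2+i0)=\Lambda s^{2k\sigma}\big(\sin\pi k\sigma+o(1)\big)>0.
\end{equation}
We shall obtain a contradiction by letting $t$ tend to a well chosen point
$-s^2$.

Recall that a number $\rho$ is badly approximable if
$\operatorname{dist}(j\rho,\mathbb Z)\geqslant c/j$ for all $j\geqslant1$. Every
interval contains uncountably many such numbers. By the theorem of Herman and
Yoccoz~\cite{He,Y}, an orientation-preserving $C^\infty$ diffeomorphism of the
circle with such a rotation number is $C^\infty$ conjugate to a rotation. In the
next lemma $(x,y)$ are the coordinates in $D$, and $(X,Y)$ those in the unit
disk.

\begin{lemma}\label{conj}
There are arbitrarily small $s>0$ with the following property. For some
$\vartheta\in(0,\pi/2)$, with $\vartheta/\pi$ badly approximable, there is a
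smooth diffeomorphism $\Phi$ of the closed unit disk onto $\overline D$ such that
\[
(sy\pm x)\circ\Phi=F_\pm(Y\cos\vartheta\pm X\sin\vartheta),
\]
where $F_\pm\in C^\infty[-1,1]$ and $F_\pm'$ do not vanish. The number
$\vartheta$ can be chosen outside any given countable set. If $D$ is symmetric,
we may take $F_+=F_-$.
\end{lemma}

\begin{proof}
The two vertical tangents occur at the extrema of $x$ on $\p D$. Near each of
them the boundary is an analytic graph $x=x(y)$ with a strict extremum, and
$x''\neq0$ in a punctured neighbourhood. Hence, for small $s>0$, each of the
functions $\ell_\pm:=sy\pm x$ has exactly two critical points on $\p D$, both
non-degenerate. Let $\gamma_\pm$ be the smooth involution of $\p D$ exchanging
points with the same value of $\ell_\pm$, and let $b:=\gamma_+\circ\gamma_-$.

The map $b$ has no fixed point. Indeed, if $\gamma_+Q=\gamma_-Q$, then this point
has the same coordinates $\ell_\pm$ as $Q$, so $Q$ would be critical for both
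$\ell_+$ and $\ell_-$. Thus the rotation number of $b$ is non-zero modulo $1$. It
is continuous in $s$. As $s\to0$, both $\gamma_\pm$ converge uniformly to the
involution preserving $x$, so the rotation number tends to zero. It therefore
takes uncountably many badly approximable values for $s$ arbitrarily close to
$0$.

Choose one of these, and a smooth angular parameter $\theta$ on $\p D$ in which
$b$ is a rotation. Since $\gamma_\pm$ conjugate $b$ to $b^{-1}$, the functions
$\gamma_\pm(\theta)+\theta$ are invariant under an irrational rotation, and so
are constant. After choosing the origin and orientation of $\theta$, we have
$\gamma_\pm(\theta)=\pm2\vartheta-\theta$ with $\vartheta\in(0,\pi/2)$. The
rotation number is then $2\vartheta/\pi$. The function $\ell_\pm$ is even about
$\pm\vartheta$. By Whitney's theorem on even functions,
$\ell_\pm=F_\pm(\cos(\theta\mp\vartheta))$ with $F_\pm$ smooth. The information
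on critical points shows that $F'_\pm\neq0$ on $[-1,1]$. The formula in the
statement now defines a smooth embedding $\Phi$ of the parallelogram
$|Y\cos\vartheta\pm X\sin\vartheta|\leqslant1$. It sends
$(\sin\theta,\cos\theta)$ to the point of $\p D$ with parameter $\theta$, and
hence the disk onto $D$.

In the symmetric case the reflection $x\mapsto-x$ exchanges $\gamma_+$ and
$\gamma_-$. It too conjugates $b$ to $b^{-1}$, so we can choose the origin to
make it $\theta\mapsto-\theta$. Then $\gamma_\pm$ have the above form and
$F_+=F_-$.
\end{proof}

Let $\mathbb B$ be the unit ball of $\R^d$, with coordinates
$(X,Y)\in\R^{d-1}\times\R$. Let $\Hh$ be the space of functions in
$W_2^1(\mathbb B)$ vanishing on the sphere, axially symmetric if $d\geqslant3$,
with norm $\|v\|:=\|\nabla v\|_{L_2}$. Let $Q$ be the bounded self-adjoint
operator in $\Hh$ with quadratic form
\[
(Qv,v)=\int_{\mathbb B}\big(|v_Y|^2-\cos^2\vartheta\,|\nabla v|^2\big).
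\]
Denote by $\mathcal P_m$ the space of polynomials in $\Hh$ of degree at most
$m$, and put $\Hh_m:=\mathcal P_m\ominus\mathcal P_{m-1}$. Then
$\Hh=\bigoplus_{m\geqslant2}\Hh_m$, with $\dim\Hh_m=m-1$ for $d=2$ and
$\dim\Hh_m=\lfloor m/2\rfloor$ for $d\geqslant3$. The Laplacian maps
$\mathcal P_m$ bijectively onto the polynomials of degree at most $m-2$ with the
same symmetry, by injectivity and a count of dimensions.

\begin{lemma}\label{poly}
Each $v\in\Hh_m$ is orthogonal in $L_2(\mathbb B)$ to all polynomials of degree
at most $m-3$, and its first derivatives are orthogonal to those of degree at
most $m-2$. Moreover, $\|v\|\asymp m\|v\|_{L_2}$, uniformly in $m$.
\end{lemma}

\begin{proof}
The first statement follows from the above bijection and integration by parts,
after averaging over rotations if $d\geqslant3$.

Let $\mathcal V_l$ be the space of polynomials of degree at most $l$ that are
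$L_2$-orthogonal to those of lower degree. By the first statement and parity,
$v=v_m+v_{m-2}$ with $v_l\in\mathcal V_l$. Let
$\mathsf D:=X\cdot\nabla_X+Y\p_Y$. The operator
$-\Delta+\mathsf D^2+d\mathsf D$ is symmetric on polynomials, with quadratic form
$\int(|\nabla v|^2-|\mathsf Dv|^2)$. It does not raise degrees, and hence equals
$l(l+d)$ on $\mathcal V_l$. For a polynomial $q$ of degree at most $m-2$ we have,
in $L_2$,
\[
(\mathsf Dv,q)=-(v,(d+\mathsf D)q)=-(m+d-2)(v,q).
\]
Together with parity and comparison of leading terms, this gives
$\mathsf Dv=mv_m-(m+d-2)v_{m-2}$. Consequently
\[
\|v\|^2=m(2m+d)\|v_m\|_{L_2}^2+(m+d-2)(2m+d-4)\|v_{m-2}\|_{L_2}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{spec}
Each $\Hh_m$ has an orthonormal basis of eigenvectors $e$ of $Q$, with
eigenvalues $\kappa_e=\cos^2\theta_e-\cos^2\vartheta$, where the angles
$\theta_e\in(0,\pi/2)$ do not depend on $\vartheta$. Call $e\in\Hh_m$
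\emph{$L$-resonant} if $m^2|\kappa_e|\leqslant L$. If $\vartheta/\pi$ is badly
approximable, then for each $L$ there is $c_L>0$ such that distinct $L$-resonant
vectors of sufficiently large degrees $m\leqslant m'$ satisfy
$m'\geqslant(1+c_L)m$.
\end{lemma}

\begin{proof}
Since $Q=\Delta^{-1}\p_Y^2-\cos^2\vartheta$, it preserves each $\mathcal P_m$ and
hence each $\Hh_m$. Any function of $Y\cos\theta+X\cdot\mathbf n\sin\theta$,
$|\mathbf n|=1$, solves $v_{YY}=\cos^2\theta\,\Delta v$. For $d=2$ take
\[
T_m(Y\cos\theta+X\sin\theta)-(-1)^jT_m(Y\cos\theta-X\sin\theta),\qquad
\theta=\frac{j\pi}{2m},
\]
where $1\leqslant j<m$ and $T_m$ is the Chebyshev polynomial. This vanishes on
the circle. For $d\geqslant3$ put $\nu:=(d-2)/2$ and take
\[
\int_{|\mathbf n|=1}C_m^\nu(Y\cos\theta+X\cdot\mathbf n\sin\theta)\di\mathbf n.
\]
By Gegenbauer's product formula, on the sphere this is a constant multiple of
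$C_m^\nu(Y)C_m^\nu(\cos\theta)$. It vanishes there if $\cos\theta$ is one of the
$\lfloor m/2\rfloor$ positive zeros of $C_m^\nu$. In both cases we have found
$\dim\Hh_m$ eigenfunctions of degree exactly $m$ with distinct eigenvalues.
Their components in $\Hh_m$ give the basis.

For $\theta_e$ in a fixed neighbourhood of $\vartheta$, the angles of degree $m$
are at least $c/m$ apart, and
\[
\sin\big(2(m+\nu)\theta_e-\nu\pi\big)=\Odr(1/m).
\]
This is clear for $d=2$, where $\nu=0$. For $d\geqslant3$ it follows from Sturm
comparison and Darboux's formula \cite[Th.~8.21.8]{Sz}. The latter says that
$C_m^\nu(\cos\theta)$ is a positive multiple of
$\cos((m+\nu)\theta-\nu\pi/2)+\Odr(1/m)$, uniformly on compact subsets of
$(0,\pi)$. An $L$-resonant vector has $|\theta_e-\vartheta|\leqslant C_L/m^2$.
So there is at most one for each large $m$, and two of degrees $m<m'$ give
\[
\frac{c}{m'-m}\leqslant
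\operatorname{dist}\big(2(m'-m)\vartheta/\pi,\mathbb Z\big)
\leqslant\frac{C_L}{m}.\qedhere
\]
\end{proof}

We fix $s$ and $\vartheta$ as in Lemma~\ref{conj}, so that \eqref{imag} holds and
$\vartheta$ differs from every $\theta_e$. Let
$t_\delta:=(-s^2+i\delta)/(1+i\delta)$, which tends to $-s^2$ from the upper
half-plane as $\delta\to+0$. Multiplied by $1+i\delta$, the form \eqref{pencil}
at $t_\delta$ becomes
\begin{equation}\label{pencil2}
\int_{\Om_1}\big(|\p_du|^2-s^2|\nabla_{x'}u|^2+i\delta|\nabla u|^2
-\mu_\delta|u|^2\big),
\end{equation}
where $\mu_\delta\to\mu_*$ and $\im\mu_*>0$.

We transfer this form to $\mathbb B$. In the plane,
$|u_y|^2-s^2|u_x|^2=4s^2\re(u_{\ell_+}\overline{u_{\ell_-}})$. Up to a constant
sign, the density
$\re(u_{\ell_+}\overline{u_{\ell_-}})\di\ell_+\di\ell_-$ is invariant under
separate changes of the variables $\ell_+$ and $\ell_-$. Thus $\Phi$ carries it
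to a non-zero constant multiple of
$(\sin^2\vartheta\,|u_Y|^2-\cos^2\vartheta\,|u_X|^2)\di X\di Y$. For
$d\geqslant3$ there is also the weight $|x|^{d-2}$. Since $F_+=F_-$, the
functions $x/X$ and $y$ are smooth and even in $X$, and $x/X$ does not vanish.
So $\Phi$ induces a smooth diffeomorphism of $\overline{\mathbb B}$ onto
$\overline{\Om_1}$, and $|x|^{d-2}=J^2|X|^{d-2}$ with $J$ smooth and positive on
$\overline{\mathbb B}$. Put $J=1$ if $d=2$. Substituting $v=J\,(u\circ\Phi)$,
integrating by parts and dividing by a positive constant, we turn
\eqref{pencil2} into
\begin{equation}\label{pencil3}
\pm(Qv,v)+i\delta(Ev,v)+\int_{\mathbb B}(w_0-\mu_\delta w_1)|v|^2.
\end{equation}
Here $w_0$ and $w_1>0$ are real and continuous on $\overline{\mathbb B}$. The
operator $E$ is bounded and positive definite in $\Hh$, and is given by a
quadratic form in $(v,\nabla v)$ with continuous coefficients.

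Let $\mathsf M$ be multiplication by $m$ on $\Hh_m$. By Lemma~\ref{poly},
$\Hh_m$ and $\Hh_{m'}$ are orthogonal in $L_2$ for $|m-m'|>2$, and $\mathsf M$
extends to a bounded map $\iota:\Hh\to L_2(\mathbb B)$. Put
$W_i:=\iota^*w_i\iota$ and $F:=W_0-\mu_*W_1$. Then $(W_1e,e)\asymp1$ uniformly
over the basis vectors. Say that an operator has bandwidth $b$ if its matrix
elements between $\Hh_m$ and $\Hh_{m'}$ vanish for $|m-m'|>b$. Approximating the
coefficients uniformly by polynomials and using Lemma~\ref{poly}, we see that
$E$ and $F$ are norm limits of operators of finite bandwidth.

Take a null vector $v=\mathsf My$ of \eqref{pencil3}, normalized by $\|y\|=1$.
The imaginary part of \eqref{pencil3} gives
$\delta(Ev,v)=\im\mu_\delta\,(W_1y,y)$. Therefore, as $\delta\to0$,
\begin{equation}\label{main}
\|\delta^{1/2}\mathsf My\|\leqslant C,\qquad
\big\|\pm\mathsf M^2Qy+i\delta\mathsf ME\mathsf My+Fy\big\|=o(1),
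\end{equation}
where the vector in the second formula is understood through its components in
the basis. We show in three steps that this is impossible.

\emph{Step 1: $y\to0$ weakly.} Each fixed component of
$\delta\mathsf ME\mathsf My$ is $\Odr(\delta^{1/2})$. So a weak limit $y_0$
satisfies $\pm\mathsf M^2Qy_0=-Fy_0$. The operator $\mathsf M^2Q$ is real and
diagonal. Taking the imaginary part of the scalar product with $y_0$, we get
$(W_1y_0,y_0)=0$, that is, $\iota y_0=0$. Then $Fy_0=0$, so $Qy_0=0$. Since no
$\kappa_e$ vanishes, $y_0=0$.

\emph{Step 2: choice of $\delta$.} For a basis vector $e$ of degree $m$, let
\[
D_e(\delta):=\pm m^2\kappa_e+i\delta m^2(Ee,e)+(Fe,e).
\]
Put $L_0:=\|F\|+1$. If $e$ is not $L_0$-resonant, then $|\re D_e|\geqslant1$. In
any case,
\[
\im D_e(\delta)=\im\mu_*\,(W_1e,e)\,(\delta/\delta_e-1),\qquad
\delta_e:=\frac{\im\mu_*\,(W_1e,e)}{m^2(Ee,e)}\asymp m^{-2}.
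\]
By Lemma~\ref{spec}, the number of points $\log\delta_e$, with $e$ being
$L_0$-resonant, in any interval of length $1$ is uniformly bounded. We can thus
let $\delta\to0$ along a sequence for which $\log\delta$ stays a fixed distance
from all these points. Along it,
\begin{equation}\label{diag}
|D_e(\delta)|\geqslant c_1>0\qquad\text{for all }e.
\end{equation}

\emph{Step 3: reduction to the diagonal.} Fix a large $A$. The constants below
do not depend on $A$. Choose $E'$ and $F'$, of some finite bandwidth $b$, within
$A^{-3}$ of $E$ and $F$. By Lemma~\ref{spec} there is $m_0$ such that the degrees
of distinct $A^4$-resonant vectors of degree at least $m_0$ differ by more than
$b$. Write $y=y_1+y_2+y_3$, where $y_3$ contains the components of degree
$m>2A\delta^{-1/2}$, and $y_1$ the $A^4$-resonant components with
$m_0\leqslant m\leqslant2A\delta^{-1/2}$.

By \eqref{main}, the part of $y$ of degree greater than $A\delta^{-1/2}$ has norm
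at most $C/A$. Also by \eqref{main}, the part of $\mathsf M^2Qy$ of degree at
most $2A\delta^{-1/2}$ has norm at most $CA$. Together with Step~1, this gives
\[
\|y_2\|\leqslant CA^{-3}+o(1),\qquad\|y_3\|\leqslant C/A.
\]
Let $\mathsf P$ be the orthogonal projection onto the span of the $A^4$-resonant
vectors with $m_0\leqslant m\leqslant A\delta^{-1/2}$. Then
$\|\mathsf Py\|\geqslant1-C/A-o(1)$ and
$\|\delta^{1/2}\mathsf P\mathsf M\|\leqslant A$.

Apply $\mathsf P$ to the vector in \eqref{main}. Replacing $E,F$ by $E',F'$ costs
$\Odr(A^{-2})$. For small $\delta$ we have
$\mathsf P\mathsf ME'\mathsf My_3=0$, while
\begin{gather*}
\|\delta\mathsf P\mathsf ME'\mathsf My_2\|\leqslant CA^2\|y_2\|
\leqslant C/A+o(1),\\
\|F'(y_2+y_3)\|\leqslant C/A+o(1).
\end{gather*}
By the choice of $m_0$, only the diagonal entries of $E'$ and $F'$ contribute to
$\mathsf P\mathsf ME'\mathsf My_1$ and $\mathsf PF'y_1$. Replacing them by those
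of $E$ and $F$ costs $\Odr(A^{-1})$. We conclude that
\[
\Big\|\sum_eD_e(\delta)(\mathsf Py,e)\,e\Big\|\leqslant C/A+o(1).
\]
By \eqref{diag} it follows that $c_1(1-C/A)\leqslant C/A$, which is false for
large $A$. The proof is complete.

\section{The $d$-dimensional ellipsoid}\label{s4}

We prove Theorem~\ref{th4}. Rescaling $\e$, we may assume that $a_d=1$. Let
$\alpha_1<\dots<\alpha_p$ be the distinct values among $a_1,\dots,a_{d-1}$. Let
$m_i$ be their multiplicities, and $X_i\in\R^{m_i}$ the corresponding groups of
coordinates. Thus $a=\alpha_1$ and $m=m_1$. Put
$\beta_i:=(\alpha_i^2-\e^2)^{1/2}$. We shall construct a holomorphic function in
a slit disk having the same expansion as $\e^2\lambda_1(\e)$, and then estimate
its jump across the slit.

The confocal coordinates $z_0,\dots,z_p$ are the roots of
\[
z\prod_i(z+\beta_i^2)\Big(1-\frac{x_d^2}{z}
-\sum_i\frac{|X_i|^2}{z+\beta_i^2}\Big)=0.
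\]
Near $x=0$ they are analytic functions of $x$, and can be written as
$z_0=y^2\geqslant0$ and $z_i=-r_i^2$, with $r_i\leqslant\beta_i$ close to
$\beta_i$. The ellipsoid $\Om_\e$ is given by $z_0<\e^2$, and the sum of the
roots gives
\begin{equation}\label{sum}
y^2+\sum_i(\beta_i^2-r_i^2)=|x|^2.
\end{equation}
On functions of $|X_1|,\dots,|X_p|,x_d$ the Laplacian has the classical form
\[
\Delta=\sum_{l=0}^p
\frac{\prod_i(z_l+\beta_i^2)}{\prod_{l'\ne l}(z_l-z_{l'})}\,
4z_l\Big(\p_{z_l}^2+\frac12\Big(\frac1{z_l}
+\sum_i\frac{m_i}{z_l+\beta_i^2}\Big)\p_{z_l}\Big).
\]
Let $w_0$ and $w$ be solutions of
\begin{equation}\label{ode}
w''+\sum_i\frac{m_ir}{r^2-\beta_i^2}\,w'=q(r)w,\qquad
q(r):=\kappa^2+\sum_i\frac{g_i}{r^2-\beta_i^2},
\end{equation}
with $w_0$ even near $0$ and $w$ holomorphic near every $\beta_i$. By Lagrange's
interpolation formula,
\begin{equation}\label{prod}
u:=w_0(iy)\prod_{l=1}^p\frac{w(r_l)}{w(\beta_l)}
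\end{equation}
is an analytic solution of $-\Delta u=\kappa^2u$ near $x=0$.

We look for $w$ in the form $w=\exp(\kappa r-\int_0^r\varphi)$, with
$g_i:=m_i\beta_i(\kappa-\varphi(\beta_i))$. Put
$\varphi_0:=\frac12\sum_im_i/(r+\beta_i)$ and $\varphi=\varphi_0+\psi$. Then
\eqref{ode} is equivalent to
\begin{equation}\label{ric}
\psi'+2\kappa\psi=-\varphi_0'+\varphi^2
-\sum_im_i\frac{r\varphi(r)-\beta_i\varphi(\beta_i)}{r^2-\beta_i^2}.
\end{equation}
Consider the half-planes
$\Pi_\pm:=\{r:|\arg(r+\alpha_1/2)\mp\pi/4|<\pi/2\}$. They contain $[0,\infty)$
and lie at a positive distance from the points $-\alpha_i$.

\begin{lemma}\label{riccati}
Let the $\beta_i$ be complex numbers close to $\alpha_i$, and let $|\kappa|$ be
large with $-\pi/8\leqslant\pm\arg\kappa\leqslant9\pi/8$. Then \eqref{ric} has a
holomorphic solution $\psi^\pm=\Odr(1/\kappa)$ in $\Pi_\pm$, depending
holomorphically on $\kappa$ and the $\beta_i$. The two solutions are exchanged by
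complex conjugation, and agree on $\Pi_+\cap\Pi_-$ when $\kappa$ is close in
argument to the negative axis. Near the points $\beta_i$ they have the same
uniform asymptotic expansion in powers of $1/\kappa$.
\end{lemma}

\begin{proof}
Take the upper sign. By the maximum principle, the right-hand side of
\eqref{ric} is a uniformly bounded and Lipschitz map from the unit ball of
$H^\infty(\Pi_+)$ into $H^\infty(\Pi_+)$. Choose $\theta\in[0,3\pi/4]$ with
$\theta+\arg\kappa\in[5\pi/8,9\pi/8]$. Then $\p_r+2\kappa$ has the inverse
\[
f\mapsto-\int_0^{\infty e^{i\theta}}e^{2\kappa t}f(r+t)\di t
\]
on $H^\infty(\Pi_+)$, of norm $\Odr(1/|\kappa|)$. It is independent of the choice
of $\theta$, because $e^{-2\kappa r}$ is unbounded in $\Pi_+$. The contraction
principle gives $\psi^+$, and conjugation gives $\psi^-$. Near the negative axis
we can use $\theta=0$ for both signs. Both functions are then fixed points of the
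same contraction in $H^\infty(\Pi_+\cap\Pi_-)$, and so coincide. The expansion
follows by iterating \eqref{ric}, solved for $2\kappa\psi$, with Cauchy's
estimate for $\psi'$.
\end{proof}

Now let $\e$ be complex, and put $\kappa=K/\e$ with $K$ near $\pi/2$. Normalize
$w_0(0)=1$. The function $W(t):=w_0(i\e t)$ satisfies $W(0)=1$, $W'(0)=0$ and
\[
W''+\sum_i\frac{\e^2m_it}{\beta_i^2+\e^2t^2}W'
+\Big(K^2-\sum_i\frac{\e^2g_i}{\beta_i^2+\e^2t^2}\Big)W=0,
\]
where $\e^2g_i=\e m_i\alpha_iK+\Odr(\e^2)$. Hence $W(1)=\cos K+\Odr(\e)$. By
Rouch\'e's theorem the boundary condition $W(1)=0$ has a unique root
$K^\pm(\e)$ near $\pi/2$, for small $\e$ with
$-\pi/16\leqslant\mp\arg\e\leqslant17\pi/16$. The functions
$\mu^\pm:=(K^\pm)^2$ are holomorphic. By Lemma~\ref{riccati} they agree near the
negative axis, are complex conjugate on the positive axis, and have a common
uniform expansion $\sum_je_j\e^j$. Its first coefficients are
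\[
e_0=\frac{\pi^2}{4},\qquad e_1=\frac\pi2\sum_i\frac{m_i}{\alpha_i}=\Lambda_{1,1}.
\]

Let $\e>0$, and take the upper sign from now on. By \eqref{sum}, the function
\eqref{prod} and its gradient are $\Odr(\e^{-C}e^{-c|x|^2/\e})$ in the part of
$\Om_\e$ near $0$. It vanishes on $\p\Om_\e$, and $|u|\geqslant c$ for
$|x|\leqslant c\e$. Multiplying by a cut-off function, we find that $\mu^+(\e)$
is within $\Odr(e^{-c/\e})$ of $\e^2$ times an eigenvalue. By \eqref{twoterm}
this eigenvalue is $\lambda_1(\e)$. Thus $\e^2\lambda_1(\e)\sim\sum_je_j\e^j$.

Together, $\mu^-$ in the upper half-plane and $\mu^+$ in the lower one form a
holomorphic function in a disk slit along the positive axis. Integrate its
product with $\e^{-j-1}$ over a keyhole contour and let the inner circle shrink.
For a small fixed $\e_0$ we obtain
\begin{equation}\label{disp}
e_j=-\frac1\pi\int_0^{\e_0}\frac{\im\mu^+(\e)}{\e^{j+1}}\di\e+\Odr(\e_0^{-j}).
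\end{equation}

\begin{lemma}\label{jump}
As $\e\to+0$, we have $\im\mu^+(\e)\asymp\e^{1-m}e^{-2\pi\alpha_1/\e}$.
\end{lemma}

\begin{proof}
Here $\kappa=\pi/(2\e)+\Odr(1)$, the $\beta_i$ are real, and
$|w(r)|\asymp e^{\pi r/(2\e)}$ on $[0,\beta_p]$. Let
$\rho:=\prod_i|r^2-\beta_i^2|^{m_i/2}$ on the real axis. For a solution $v$ of
\eqref{ode}, the flux $\mathcal F[v]:=\rho\im(\overline vv')$ satisfies
\begin{equation}\label{flux}
\mathcal F[v]'=\rho\,|v|^2\im q.
\end{equation}

We first determine the sign of $\im q$. Since $\mathcal F[w]$ vanishes at every
$\beta_i$, the function $\im q$ has a zero in each interval
$(\beta_{i-1},\beta_i)$, $2\leqslant i\leqslant p$. The same identity for $W$ on
$(0,1)$ gives a zero with $r^2\in(-\e^2,0)$. For real $r^2$, the function $\im q$
is a polynomial of degree at most $p$ in $r^2$ divided by
$\prod_i(r^2-\beta_i^2)$. Hence
\[
\im q=\im(\kappa^2)\prod_{i=1}^p\frac{r^2-\zeta_i}{r^2-\beta_i^2},\qquad
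\zeta_1\in(-\e^2,0),\quad\zeta_i\in(\beta_{i-1}^2,\beta_i^2)\ \ (i\geqslant2).
\]
If $p\geqslant2$, we may assume that $\zeta_2$ stays away from $\beta_1^2$.
Indeed, if $\im(\kappa^2)=0$ the $\zeta_i$ can be chosen freely. Otherwise
\eqref{flux} exhibits $\zeta_2$ as the mean of $r^2$ over $(\beta_1,\beta_2)$
with respect to $|w|^2$ times a positive weight. This weight has uniformly
bounded integral and is uniformly positive on compact subintervals, so the
measure concentrates at $\beta_2$. On $(0,\beta_1)$ we therefore have
\[
\im q=-\im(\kappa^2)\,\varpi,\qquad
\varpi\asymp\frac{r^2+|\zeta_1|}{\beta_1-r},
\]
and \eqref{flux} gives
\begin{equation}\label{J}
\mathcal F[w](0)=\im(\kappa^2)\,J,\qquad
J:=\int_0^{\beta_1}\rho\varpi|w|^2\di r\asymp\e^{m/2}e^{\pi\alpha_1/\e}.
\end{equation}

Next consider the solution $\widetilde w$ which equals $w(-r)$ near $0$. Continue
$\rho$ analytically from $[0,\beta_1)$ into the lower half-plane. The ray
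$\arg r=-\pi/4$ lies in both $\Pi_+$ and $-\Pi_+$, and $w(-r)/w(r)\to0$ along it.
The Wronskian identity gives
$(\widetilde w/w)'=-2\rho(0)w'(0)/(\rho w^2)$. Consequently, for
$0\leqslant r<\beta_1$,
\[
\widetilde w(r)=2\rho(0)w'(0)w(r)I(r),\qquad
I(r):=\int_r^{r+\infty e^{-i\pi/4}}\frac{\di t}{\rho(t)w(t)^2}.
\]
On the path of integration $|\rho(t)|\geqslant c\rho(r)$ and
$|w(t)|\geqslant|w(r)|e^{c|t-r|/\e}$. Hence
$|\widetilde w|\leqslant C/(\rho|w|)\leqslant C$ on $[0,r_*]$, where
$r_*:=\beta_1-1/|\kappa|$. Since
$\mathcal F[\widetilde w](0)=-\mathcal F[w](0)$, equations \eqref{flux} and
\eqref{J} yield
\begin{equation}\label{f1}
-\mathcal F[\widetilde w](r_*)=\im(\kappa^2)\big(J+\Odr(1)\big).
\end{equation}

We compute the same flux directly. Rescaling about $\beta_1$ and using dominated
convergence, we find that
\[
|\kappa|\,(\rho w^2I)(r_*)\to
Z:=\int_{-1}^{-1+\infty e^{-i\pi/4}}e^{-2(t+1)}(-t)^{-m/2}\di t.
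\]
The difference $Z-\overline Z$ is Hankel's loop integral for the reciprocal of
the Gamma function, and so
\[
\im Z=-\frac{\pi\,2^{m/2-1}}{e^2\,\Gamma(m/2)}<0.
\]
Now $\widetilde w'/\widetilde w=w'/w-1/(\rho w^2I)$ and $\im(w'/w)=\Odr(1)$.
Also $\rho|\widetilde w|^2\asymp1/(\rho|w|^2)$ at $r_*$. Thus
\[
-\mathcal F[\widetilde w](r_*)
=(\rho|\widetilde w|^2)(r_*)\,|\kappa|\Big(-\frac{\im Z}{|Z|^2}+o(1)\Big)
\asymp\e^{-1-m/2}e^{-\pi\alpha_1/\e}.
\]
Comparing this with \eqref{J} and \eqref{f1}, and recalling that
$\mu^+=\e^2\kappa^2$, we obtain the lemma.
\end{proof}

Finally,
\[
\int_0^{\e_0}\e^{-j-m}e^{-2\pi\alpha_1/\e}\di\e
=\frac{\Gamma(j+m-1)}{(2\pi\alpha_1)^{j+m-1}}+\Odr(\e_0^{-j}).
\]
Formula \eqref{growth} now follows from \eqref{disp} and Lemma~\ref{jump}.

\end{document}
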